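\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newtheorem*{hankelagain}{Lemma~\ref{lem:hankel}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Mul}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}

\title{Real Sumsets Without Factoring or Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Fischer [SODA'25] showed that the sumset $A+B$ of two finite sets of real numbers can be computed in Las Vegas time $\widetilde O(|A+B|)$ on the real RAM. His algorithm builds a polynomial whose roots are the sums, and finds these roots by combining random restrictions with coprime factorization.

We give a simpler proof that involves no root finding. We assign geometrically decreasing weights to the pairs in $A\times B$ and compute the leading minors of the Hankel matrix of the weighted moments. By the Cauchy--Binet formula, the orders of magnitude of these minors reveal one pair $(a,b)$ for each distinct sum. The resulting algorithm is \emph{deterministic} and runs in time $O(t\log^2 t\log\log t)$, where $t=|A+B|$. The only algorithms we use without proof are fast multiplication of polynomials and fast division of power series.
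\end{abstract}

\section{Introduction}\label{sec:intro}
We consider the problem of listing the \emph{sumset} $A+B=\{a+b : a\in A,\ b\in B\}$ of two finite sets. Trying all pairs takes about $|A|\,|B|$ steps, although the output can have as few as $|A|+|B|-1$ elements. For integers, near-linear output-sensitive time was first achieved by Cole and Hariharan~\cite{CH02}. A deterministic algorithm is due to Bringmann, Fischer and Nakos~\cite{BFN22}, and Vaughn~\cite{Vaughn26} recently gave a simple Las Vegas algorithm. These methods hash or round the input, which a real RAM cannot do.

Fischer~\cite{Fischer25} nevertheless obtained Las Vegas time $\widetilde O(|A+B|)$ for real inputs, and used this result for geometric pattern matching, 3SUM with preprocessing and Subset Sum. His starting point is that the \emph{moments} $\sum_{a,b}(a+b)^r$ are easy to compute. Most of the work goes into recovering the sums from them. This suggests the following question:
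\begin{center}
\emph{Is there a direct way from the moments to the sumset?}
\end{center}

\paragraph{The Known Proof}
Once moments are available, the proof in~\cite{Fischer25} has four parts.
\begin{enumerate}
\item\emph{Sparsity testing:} A Hankel determinant of moments tells whether $|A+B|$ exceeds a given bound.
\item\emph{Prony's method:} Solving a linear recurrence yields the polynomial $\prod_{c\in A+B}(X-c)$.
\item\emph{Random restrictions:} The same polynomial is computed for $O(\log^2|A+B|)$ random pairs of subsets of $A$ and $B$. An isolation argument shows that, with high probability, any two sums are separated by one of these polynomials.
\item\emph{Coprime factorization:} Bernstein's algorithm~\cite{Bernstein05} splits the polynomials into pairwise coprime factors, which by the previous step are linear.
\end{enumerate}
We know of no other proof of the theorem. Recent work on related real problems, such as the real-to-integer reduction for 3SUM~\cite{FPS26} and support-sensitive $X+Y$ sorting~\cite{WRL26}, uses weaker machine models and does not give near-linear output-sensitive time.

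\subsection{Our Results}
We show that the determinants of the first part already suffice, provided that the moments are suitably weighted. The other three parts can be dropped.

\begin{theorem}[Deterministic Real Sumset]\label{thm:main}
Given finite sets $A,B\subseteq\Real$, a deterministic real RAM algorithm computes $A+B$ in time $O(t\log^2t\log\log t)$, where $t=|A+B|$. Along with each sum $c$ it reports a pair $(a,b)\in A\times B$ with $a+b=c$.
\end{theorem}

A deterministic algorithm is in particular a Las Vegas algorithm, so this implies the main theorem of~\cite{Fischer25}. The algorithm is not told $t$, and it makes no assumption on the size or the spacing of the input numbers.

\subsection{The Role of the Real RAM}
We work in the same model as~\cite{Fischer25}: exact arithmetic and comparisons, without flooring, logarithms or roots. Both algorithms depend on unrestricted unit-cost multiplication, which is known to be a strong assumption~\cite{CVX22}. Ours raises a very small number to powers with exponents up to $t^3$. There is one difference to point out. Fischer remarks that on integer inputs his algorithm can be moved to the word RAM by computing modulo a prime. Ours compares magnitudes, so this remark does not carry over.

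\subsection{Technical Overview}
Instead of computing a sum as a real number, we compute the \emph{index} of a pair that produces it. An index is a small integer, so it can be found by binary search.

Number the pairs in $A\times B$ by $e=0,1,2,\dots$ in lexicographic order, and give pair $e$ the weight~$x^e$. This weight is a product of a factor for $a$ and a factor for $b$, so the weighted moments remain easy to compute. Let $D_k(x)$ be the $k\times k$ Hankel determinant of these moments. As a polynomial in $x$, it is a sum with positive coefficients over all ways to select $k$ pairs with \emph{distinct} sums. Its lowest-order term comes from the greedy selection, which scans the pairs in order and skips those whose sum has appeared before. Passing from $D_{k-1}$ to $D_k$ therefore raises the lowest exponent by the index of the $k$-th selected pair.

For example, if $A=B=\{0,1\}$ then the pairs $0,1,2,3$ have sums $0,1,1,2$, and
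\[
D_1=1+x+x^2+x^3,\qquad D_2=x+x^2+4x^3+x^4+x^5,\qquad D_3=4x^4+4x^5,\qquad D_4=0.
\]
The lowest exponents are $0,1,4$. Their increments $0,1,3$ are the indices at which a new sum appears.

We cannot afford to treat $x$ symbolically, so we substitute a number $\eps>0$ that is small enough to expose the lowest exponents. How small it must be depends on the unknown gaps between the sums. But the last nonzero determinant at $x=1$ is, up to a bounded factor, the product of all squared gaps. So one evaluation at $x=1$ provides $t$ and $\eps$, and one evaluation at $x=\eps$ provides the sumset.

\paragraph{Origins of the Ideas}
The computation of moments is taken from~\cite{Fischer25}. Hankel determinants serve as sparsity tests in~\cite{BFN22,Fischer25}, and their expansion into squared Vandermonde determinants is the classical formula of Heine (see~\cite{Szego75,Lindsay89}). Storing a minimum in an exponent is Yuval's trick for shortest paths~\cite{Yuval76}, and reading a minimum weight from a determinant is familiar from Mulmuley, Vazirani and Vazirani~\cite{MVV87}. That one term dominates Heine's formula under exponentially separated weights also underlies the long-time behavior of the Toda lattice~\cite{Moser75}. What we add is the use of consecutive minors to list witnesses for all sums, together with the choice of $\eps$.

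\section{Preliminaries}\label{sec:prelim}
Let $[n]=\{0,\dots,n-1\}$ and $0^0=1$. Logarithms in running times are taken to be at least $1$.

\paragraph{Machine Model}
The real RAM~\cite{EHM20} is a word RAM with words of logarithmic length, extended by registers for real numbers. The operations $+,-,\cdot,/$ and comparisons on these registers have unit cost. Words can be converted to reals, but reals cannot be converted to words.

\paragraph{Polynomial Arithmetic}
Write $\Mul(s)=s\log s\log\log s$. Two real polynomials of degree at most $s$ can be multiplied in time $O(\Mul(s))$~\cite{CK91}. In the same time we can compute the first $s$ coefficients of a quotient of two power series whose denominator has a nonzero constant term~\cite[Section~9.1]{GG13}. Both algorithms are deterministic and use only field operations.

We also need the following standard form of the fast Euclidean algorithm~\cite{BGY80,GG13}; see Liu, Xin and Zhang~\cite{LXZ25} for a version that continues past vanishing minors. Appendix~\ref{sec:hankel} contains a short proof.

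\begin{lemma}[Leading Hankel Minors]\label{lem:hankel}
Let $s$ be a power of two. Given $\mu_0,\dots,\mu_{2s-1}\in\Real$, the determinants $D_k=\det[\mu_{i+j}]_{i,j\in[k]}$ for $k=1,\dots,s$, stopping at the first zero if there is one, can be computed in time $O(\Mul(s)\log s)$.
\end{lemma}

\section{Real Sumsets from Hankel Minors}\label{sec:sumset}
In this section we prove Theorem~\ref{thm:main}. Let $A=\{a_0,\dots,a_{n-1}\}$ and $B=\{b_0,\dots,b_{m-1}\}$ be nonempty, and write $N=nm$ and $t=|A+B|$. Then $n,m\le t$, and so $N\le t^2$. We divide all input numbers by $1+(\max A-\min A)+(\max B-\min B)$, and undo this scaling in the output. From now on, \emph{any two sums differ by at most $1$}.

Each index $e\in[N]$ can be written uniquely as $e=i+nj$ with $i\in[n]$ and $j\in[m]$, and we set $c_e=a_i+b_j$. Define the weighted moments and their Hankel minors by
\[
\mu_r(x)=\sum_{e\in[N]}x^e\,c_e^{\,r},\qquad D_k(x)=\det\big[\mu_{p+q}(x)\big]_{p,q\in[k]}.
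\]
Section~\ref{sec:eval} shows how to evaluate the minors, Section~\ref{sec:read} determines their size, and Section~\ref{sec:alg} states the algorithm.

\subsection{Evaluating the Minors}\label{sec:eval}

\begin{lemma}[Evaluation]\label{lem:eval}
Given $x>0$ and a power of two $s\ge\max(n,m)$, the values $D_1(x),\dots,D_s(x)$, stopping at the first zero if there is one, can be computed in time $O(\Mul(s)\log s)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:hankel} it is enough to compute $\mu_r(x)$ for all $r<2s$. Let $u_r=\sum_i x^i a_i^r$ and $v_r=\sum_j x^{nj}b_j^r$. Then
\[
\sum_{r\ge0}u_rZ^r=\sum_{i\in[n]}\frac{x^i}{1-a_iZ}.
\]
We add these $n$ fractions along a balanced binary tree, at cost $O(\Mul(s))$ per level. One power series division then yields $u_0,\dots,u_{2s-1}$. The numbers $v_r$ are computed in the same way. By the binomial theorem,
\[
\frac{\mu_r(x)}{r!}=\sum_{p+q=r}\frac{u_p}{p!}\cdot\frac{v_q}{q!},
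\]
so one polynomial multiplication gives all the required moments.
\end{proof}

\subsection{Reading Witnesses from the Minors}\label{sec:read}
Call an index $e\in[N]$ \emph{new} if $c_e\ne c_{e'}$ for all $e'<e$. There is exactly one new index for each element of $A+B$. Let $e_1<\dots<e_t$ be the new indices, and let $d_k=e_1+\dots+e_k$, with $d_0=0$.

\begin{lemma}[Size of the Minors]\label{lem:key}
For every $x>0$ we have $D_k(x)>0$ if $1\le k\le t$, and $D_k(x)=0$ if $k>t$. Moreover, the number $\eps=D_t(1)/(2N^{2t})$ lies in $(0,1)$ and satisfies
\[
\eps^{\,d_k+1}<\frac{D_k(\eps)}{N^t}\le\eps^{\,d_k}\qquad\text{for all }1\le k\le t.
\]
\end{lemma}
\begin{proof}
The matrix defining $D_k(x)$ equals $V\operatorname{diag}(x^0,\dots,x^{N-1})\,V^{T}$, where $V=[c_e^{\,p}]_{p\in[k],\,e\in[N]}$. The $k\times k$ minors of $V$ are Vandermonde determinants, so the Cauchy--Binet formula gives
\begin{equation}\label{eq:heine}
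D_k(x)=\sum_{\substack{E\subseteq[N]\\|E|=k}}\Delta(E)\,x^{\sum_{e\in E}e},
\qquad\text{where}\quad
\Delta(E)=\prod_{\substack{e,e'\in E\\e<e'}}(c_e-c_{e'})^2.
\end{equation}
Every factor of $\Delta(E)$ lies in $[0,1]$, and $\Delta(E)>0$ exactly when the sums $c_e$ with $e\in E$ are distinct. Such a set $E$ exists exactly when $k\le t$. This proves the first statement.

Now let $1\le k\le t$ and $0<x\le1$, and put $\delta=\Delta(\{e_1,\dots,e_t\})\in(0,1]$. We claim that
\begin{equation}\label{eq:sandwich}
\delta\,x^{d_k}\le D_k(x)\le N^t\,x^{d_k}.
\end{equation}
For the lower bound, keep only the term $E=\{e_1,\dots,e_k\}$ in~\eqref{eq:heine}. Its coefficient is a product of some of the factors of $\delta$, and is therefore at least $\delta$. For the upper bound, take any $k$-set $E$ with $\Delta(E)>0$, and replace each of its indices by the new index with the same sum. No index increases, and we obtain $k$ distinct new indices. Hence $\sum_{e\in E}e\ge d_k$. So each of the at most $N^t$ terms in~\eqref{eq:heine} is at most $x^{d_k}$.

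Finally, if $|E|=t$ and $\Delta(E)>0$, then $E$ represents every sum exactly once, so $\Delta(E)=\delta$. Thus $0<D_t(1)\le N^t\delta$, which gives $0<\eps<\delta/N^t\le1$. Substituting $x=\eps$ in~\eqref{eq:sandwich} and dividing by $N^t$ completes the proof.
\end{proof}

\subsection{The Algorithm}\label{sec:alg}

\begin{mainagain}[Deterministic Real Sumset]
Given finite sets $A,B\subseteq\Real$, a deterministic real RAM algorithm computes $A+B$ in time $O(t\log^2t\log\log t)$, where $t=|A+B|$. Along with each sum $c$ it reports a pair $(a,b)\in A\times B$ with $a+b=c$.
\end{mainagain}
\begin{proof}
After scaling the input, we run three steps.
\begin{enumerate}
\item Apply Lemma~\ref{lem:eval} with $x=1$. Start with the least power of two $s\ge\max(n,m)$, and double $s$ until a minor vanishes. The first vanishing minor is $D_{t+1}(1)$, so we learn $t$ and $D_t(1)$.
\item Set $\eps=D_t(1)/(2N^{2t})$. Apply Lemma~\ref{lem:eval} with $x=\eps$ and the same $s$ to obtain $D_1(\eps),\dots,D_t(\eps)$.
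\item For $k=1,\dots,t$, find by binary search the largest $d\in[tN]$ with $D_k(\eps)/N^t\le\eps^d$; this is $d_k$. Write $d_k-d_{k-1}=i+nj$ with $i\in[n]$, and report the pair $(a_i,b_j)$ and its sum.
\end{enumerate}
The assertions in Steps~1 and~3 follow from Lemma~\ref{lem:key} and the bound $d_k<tN$. Since $d_k-d_{k-1}=e_k$, we report $c_{e_1},\dots,c_{e_t}$. These are the elements of $A+B$, each listed once.

It remains to bound the running time. Step~1 ends with $s\le2t$, and its costs grow geometrically. So Steps~1 and~2 take time $O(\Mul(t)\log t)$. As $tN\le t^3$, each binary search makes $O(\log t)$ comparisons, and each power $\eps^d$ takes $O(\log t)$ multiplications by repeated squaring. Hence Step~3 takes time $O(t\log^2t)$. The integers $d,i,j$ occupy $O(1)$ words each, so no real number is ever rounded. The total time is $O(t\log^2t\log\log t)$.
\end{proof}

\appendix
\section{Computing Leading Hankel Minors}\label{sec:hankel}
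To keep the paper self-contained we prove Lemma~\ref{lem:hankel}. Nothing here is new: the argument is the three-term recurrence for orthogonal polynomials~\cite{Szego75}, evaluated by the divide-and-conquer scheme of the fast Euclidean algorithm~\cite{BGY80,GG13}.

\begin{hankelagain}[Leading Hankel Minors]
Let $s$ be a power of two. Given $\mu_0,\dots,\mu_{2s-1}\in\Real$, the determinants $D_k=\det[\mu_{i+j}]_{i,j\in[k]}$ for $k=1,\dots,s$, stopping at the first zero if there is one, can be computed in time $O(\Mul(s)\log s)$.
\end{hankelagain}
\begin{proof}
Set $\mu_r=0$ for $r\ge2s$, and set $D_0=1$. Define power series $S_{-1}=1$ and $S_0=\sum_r\mu_rZ^r$ and, for as long as $S_k(0)\ne0$,
\begin{equation}\label{eq:step}
S_{k+1}=\frac{(1-\alpha_kZ)\,S_k-\beta_k\,S_{k-1}}{Z^2}.
\end{equation}
Here $\beta_k=S_k(0)/S_{k-1}(0)$ cancels the constant term of the numerator, and $\alpha_k$ is the unique real that then cancels its linear term.

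\emph{The constant terms give the minors.} We show that $D_{k+1}=S_k(0)\,D_k$ whenever $k\ge0$ and $S_k$ is defined. Let $L$ be the linear functional on $\Real[X]$ with $L(X^r)=\mu_r$. Define $P_{-1}=0$, $P_0=1$ and $P_{k+1}=(X-\alpha_k)P_k-\beta_kP_{k-1}$, so that $P_k$ is monic of degree $k$. The series $T_k=\sum_{r\ge0}L(X^rP_k)Z^r$ satisfy
\[
T_{k+1}=\frac{T_k-T_k(0)}{Z}-\alpha_kT_k-\beta_kT_{k-1}.
\]
Comparing with~\eqref{eq:step} shows by induction that $T_k=Z^kS_k$ for $k\ge0$. (In the step from $0$ to $1$ use $T_{-1}=0$ and $T_0(0)=\beta_0$; in later steps use $T_k(0)=0$.) Consequently the matrix $[\mu_{i+j}]_{i,j\in[k+1]}$ maps the coefficient vector of $P_k$ to $(0,\dots,0,S_k(0))^T$. As $P_k$ is monic, we may replace the last column of the matrix by this image without changing the determinant. Expanding along that column gives $D_{k+1}=S_k(0)\,D_k$.

\emph{Computing the constant terms.} Write $w_k=(S_{k-1},S_k)^T$. Then~\eqref{eq:step} reads
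\[
w_{k+1}=Z^{-2}R_kw_k,\qquad R_k=\begin{pmatrix}0&Z^2\\-\beta_k&1-\alpha_kZ\end{pmatrix}.
\]
We describe a recursive procedure that receives $w_k\bmod Z^{2\ell}$, where $\ell$ is a power of two. It prints $S_k(0),\dots,S_{k+\ell-1}(0)$ and returns the product $R_{k+\ell-1}\cdots R_k$, whose entries have degree at most $2\ell$. The whole computation halts as soon as a zero is printed.

For $\ell=1$ this takes constant time, because $R_k$ is determined by $w_k\bmod Z^2$. For $\ell>1$, recurse on $w_k\bmod Z^\ell$ to obtain the product $R'$ of the first $\ell/2$ matrices. Since $w_{k+\ell/2}=Z^{-\ell}R'w_k$, we can compute $w_{k+\ell/2}\bmod Z^\ell$ from $R'$ and $w_k\bmod Z^{2\ell}$. Recurse on it to obtain the product $R''$ of the remaining matrices, and return $R''R'$.

The running time satisfies $\tau(\ell)\le2\tau(\ell/2)+O(\Mul(\ell))$, so $\tau(\ell)=O(\Mul(\ell)\log\ell)$. We call the procedure with $k=0$ and $\ell=s$. The prefix products of the printed numbers are the desired minors.
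\end{proof}

\end{document}
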